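\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm I}

\title[Quasi-Reverse Minkowski Inequality for $1<p<2$]{An Asymptotically Sharp Quasi-Reverse Minkowski Inequality for Schatten Norms with $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\widehat C_{p,m}$ be the least constant for which
\[
 \|A_1+\cdots+A_m\|_p\leq \widehat C_{p,m}\bigl\||A_1|+\cdots+|A_m|\bigr\|_p
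\]
holds for complex matrices of every size. Qiu determined it for $p\geq2$. We extend Qiu's inequality to $1<p<2$, with an explicit constant that is always within five percent of $\widehat C_{p,m}$ and is asymptotically optimal as $m\to\infty$, uniformly in $p$. For fixed $p$ we obtain
\[
 \widehat C_{p,m}^{\,2}=4^{-1/p}\bigl(m^{1-1/p}+1\bigr)+o(1).
\]
For $1<p<2$ we also find the exact constant in every dimension $d\leq m$, and we prove that $\widehat C_{p,m}$ is not attained in any finite dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $|A|=(A^*A)^{1/2}$ be the modulus of a complex matrix $A$. For $m\geq2$, let $\widehat C_{p,m}(d)$ be the least $C$ such that
\begin{equation}\label{eq:problem}
 \|A_1+\cdots+A_m\|_p\leq C\bigl\||A_1|+\cdots+|A_m|\bigr\|_p
\end{equation}
for all $d\times d$ matrices, and put $\widehat C_{p,m}=\sup_d\widehat C_{p,m}(d)$. The problem of finding these constants goes back to Lee \cite{Lee}, whose conjecture for $m=p=2$ was proved by Lin and Zhang \cite{LinZhang}; see the survey \cite{BZ}. Tang and Zhang \cite{TZ} settled $p=1,2,\infty$ and conjectured that $\widehat C_{p,m}$ always equals
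\[
 C_{p,m}=\sup_{x\geq0}\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}}.
\]
Qiu \cite[Theorem~1.1]{Qiu} proved this for $p\geq2$.

Below $p=2$ the conjecture is false. Counterexamples for $m=2$ were given by Qiu \cite{Qiu} and, at $p=3/2$, by Zeng, Liu and Ratnavelu \cite{ZLR}. As reported in \cite{Li}, Pang extended them to all $m$. The constants for $1<p<2$ are asked for in \cite[Question~5.1]{Qiu} and \cite[Section~4]{Li}. The best earlier upper bound known to us is $\widehat C_{p,m}\leq m^{1/2-1/(2p)}$ \cite{TZ}. In dimension $d$ one may replace $m$ by $\min\{m,d\}$ in this bound \cite{Zhang}.

This paper treats the range $1<p<2$. Throughout,
\[
 n=m-1,\qquad q=\frac p{p-1},\qquad r=\frac p{2-p},\qquad \gamma=4^{1/q}.
\]
For $t\geq1$, $x\geq0$ and $0\leq s\leq1$, define
\begin{align*}
 h_t(x,s)&=\frac{\bigl(x(x+ns)\bigr)^{p/2}+n(1-s^t)^{p/2}}{x^p+n},
 & U_{p,m}&=\max_{x,s}h_\gamma(x,s)^{1/p},\\
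 \ell(x)&=\frac{(x+n)^{1/2}(x^r+n)^{1/(2r)}}{(x^p+n)^{1/p}},
 & L_{p,m}&=\max_x\ell(x).
\end{align*}
We shall see that $L_{p,m}=\max h_1^{1/p}$, so the two constants differ only in the exponent of $s$.

\begin{theorem}\label{thm:main}
Let $1<p<2$ and $m\geq2$. For complex matrices $A_1,\ldots,A_m$ of any size,
\begin{equation}\label{eq:main}
 \|A_1+\cdots+A_m\|_p\leq U_{p,m}\bigl\||A_1|+\cdots+|A_m|\bigr\|_p.
\end{equation}
Moreover,
\begin{gather}
 L_{p,m}\leq\widehat C_{p,m}\leq U_{p,m}\leq1.05\,L_{p,m},\label{eq:five}\\
 U_{p,m}^{2r}\leq L_{p,m}^{2r}+\tfrac12(2^{r-1}-1).\label{eq:additive}
\end{gather}
As $m\to\infty$, the ratio $U_{p,m}/\widehat C_{p,m}$ tends to $1$ uniformly in $p\in(1,2)$, and for each fixed $p$,
\begin{equation}\label{eq:asymptotic}
 \widehat C_{p,m}^{\,2}=4^{-1/p}\bigl(m^{1/q}+1\bigr)+o(1).
\end{equation}
\end{theorem}

Thus the earlier bound is asymptotically too large by exactly the factor $2^{1/p}$. For $m=2$ and $p=3/2$, numerical evaluation gives $L_{p,m}\approx1.036$ and $U_{p,m}\approx1.045$, while the earlier bound is $2^{1/6}\approx1.122$.

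\begin{remark}
The definition of $U_{p,m}$ also makes sense for $2\leq p<\infty$, and there $U_{p,m}=C_{p,m}$. Indeed, $\gamma\leq p$ in that range, so $(1-s^\gamma)^{p/2}\leq1-s^p$. Also $(x(x+ns))^{p/2}\leq C_{p,m}^p(x^p+ns^p)$, with equality for $s=1$ and a suitable $x$. So \eqref{eq:main} holds for all $1<p<\infty$, and for $p\geq2$ it is Qiu's theorem.
\end{remark}

Our second result concerns the dimension. Its part (ii) confirms what Qiu \cite[Section~5]{Qiu} suggested on the basis of a numerical example.

\begin{theorem}\label{thm:dimension}
Let $1<p<2$ and $m\geq2$.

\noindent{\rm (i)} If $2\leq d\leq m$, then $\widehat C_{p,m}(d)=L_{p,d}$.

\noindent{\rm (ii)} For every finite $d$, $\widehat C_{p,m}(d)<\widehat C_{p,m}$. In particular, $L_{p,m}<\widehat C_{p,m}$.
\end{theorem}

We do not obtain the exact value of $\widehat C_{p,m}$ for fixed $m$. To prove Theorem~\ref{thm:main}, we reduce \eqref{eq:problem}, with no loss in the constant, to an inequality for two positive matrices. We then interpolate that inequality between $p=1$ and $p=2$.

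\section{Preliminaries}
All Hilbert spaces are finite-dimensional. For Hermitian $\Delta$, write $\Delta_\pm=(|\Delta|\pm\Delta)/2$. For $T\geq0$, let $\lambda(T)$ be the decreasing sequence of its eigenvalues, followed by zeros. Complex powers of $T$ are taken on its support.

We use two standard facts for $X,Y\geq0$ and $p\geq1$. The quantity $\|Y^{1/2}X^{1/2}\|_p$ is nondecreasing in each of $X$ and $Y$. For an orthogonal projection $Q$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \|QXQ\|_p^p\leq\Tr QX^p.
\end{equation}

For $1<p<2$ put $\theta_1=1/r$ and $\theta_2=2/q$. Then $\theta_1+\theta_2=1$ and $\theta_1+\theta_2/2=1/p$. After an affine change of variable, the Stein--Hirschman theorem \cite[Theorem~3.1]{SBT} gives the following.

\begin{lemma}\label{lem:SH}
Let $1<p<2$. There are probability measures $\mu_j$ on the lines $\Re z=1/j$, $j=1,2$, depending only on $p$, such that
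\[
 \log\|G(1/p)\|_{kp}\leq\sum_{j=1}^2\theta_j\int\log\|G(z)\|_{kj}\,d\mu_j(z),\qquad k=1,2,
\]
for every entire matrix function $G$ that is bounded on $1/2\leq\Re z\leq1$.
\end{lemma}

The next lemma is the matrix form of the $p$-energy bound on the chromatic number, due to Ando and Lin \cite{AL} for $p=2$ and to Elphick, Tang and Zhang \cite{ETZ} in general. We include a short proof.

\begin{lemma}\label{lem:energy}
Let $1<p<\infty$. Let $E_1,\ldots,E_m$ be orthogonal projections with sum $\id$, and let $\Delta$ be Hermitian with $E_k\Delta E_k=0$ for all $k$. Then $\|\Delta_+\|_p\leq n^{1/q}\|\Delta_-\|_p$.
\end{lemma}

\begin{proof}
For $j\leq\rank\Delta_+$, let $\mathcal V$ be spanned by eigenvectors for the $j$ largest eigenvalues of $\Delta$. The space $\mathcal W=\bigoplus_kE_k\mathcal V$ contains $\mathcal V$, and $\dim(\mathcal W\ominus\mathcal V)\leq nj$. The compression of $\Delta$ to $\mathcal W$ has trace zero, so
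\[
 \sum_{i\leq j}\lambda_i(\Delta_+)\leq\sum_{i\leq nj}\lambda_i(\Delta_-).
\]
Hence $\lambda(\Delta_+)$ is weakly majorized by the sequence of sums of consecutive blocks of $n$ terms of $\lambda(\Delta_-)$. By H\"older's inequality, that sequence has $\ell_p$ norm at most $n^{1/q}\|\Delta_-\|_p$.
\end{proof}

We also need the embezzling construction of van Dam and Hayden \cite{vDH}, in the following form.

\begin{lemma}\label{lem:embezzle}
Let $1\leq p<\infty$ and $\Omega_N=\diag(j^{-1/p})_{j=1}^N$. For every $d\times d$ matrix $T\geq0$,
\[
 \bigl\|\lambda(T\otimes\Omega_N)-\|T\|_p\,\lambda(\Omega_N)\bigr\|_{\ell_p}^p\leq2\|T\|_p^p\log d.
\]
\end{lemma}

\begin{proof}
Assume $\|T\|_p=1$ and put $\omega_j=\lambda_j(T\otimes\Omega_N)^p$. For $t>0$, at most $\sum_i\lambda_i(T)^p/t=1/t$ of these numbers are $\geq t$. Thus $\omega_j\leq1/j$. The sequences $(\omega_j)$ and $(1,1/2,\ldots,1/N,0,\ldots)$ have the same sum, so their $\ell_1$ distance is $2\sum_{N<j\leq dN}\omega_j\leq2\log d$. Now use $|a^{1/p}-b^{1/p}|^p\leq|a-b|$.
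\end{proof}

\section{Auxiliary results}
We begin with a reformulation in which $m$ appears only as a scalar parameter. The Gram matrices in its proof were used for rank-one summands in \cite{ZLR}.

\begin{proposition}\label{prop:equivalence}
Let $1<p<\infty$ and $C\geq1$. The following are equivalent.

\noindent{\rm (i)} Inequality \eqref{eq:problem} holds in every dimension.

\noindent{\rm (ii)} In every dimension, $\|Y^{1/2}X^{1/2}\|_p\leq C\|X\|_p$ for all $X,Y\geq0$ with
\begin{equation}\label{eq:constraint}
 \|(Y-X)_+\|_p\leq n^{1/q}\|(Y-X)_-\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Assume (ii). Write $A_k=V_k|A_k|$ with $V_k$ unitary, and form the block rows
\[
 \Phi=\bigl(|A_1|^{1/2},\ldots,|A_m|^{1/2}\bigr),\qquad
 \Psi=\bigl(V_1|A_1|^{1/2},\ldots,V_m|A_m|^{1/2}\bigr).
\]
Then
\begin{equation}\label{eq:rows}
 \sum_kA_k=\Psi\Phi^*,\qquad\sum_k|A_k|=\Phi\Phi^*.
\end{equation}
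The matrices $X=\Phi^*\Phi$ and $Y=\Psi^*\Psi$ have the same diagonal blocks, so Lemma~\ref{lem:energy} gives \eqref{eq:constraint}. Since $\|\Psi\Phi^*\|_p=\|Y^{1/2}X^{1/2}\|_p$ and $\|\Phi\Phi^*\|_p=\|X\|_p$, we obtain (i).

Now assume (i). Suppose first that $E_kXE_k=E_kYE_k$ for some orthogonal projections $E_1,\ldots,E_m$ with sum $\id$. Then
\begin{equation}\label{eq:realize}
 A_k=Y^{1/2}E_kX^{1/2}\quad\text{satisfies}\quad|A_k|=X^{1/2}E_kX^{1/2}.
\end{equation}
Hence $\sum_kA_k=Y^{1/2}X^{1/2}$ and $\sum_k|A_k|=X$, and the inequality in (ii) holds for this pair.

In general, put $\Delta=Y-X$. Replacing $(X,Y)$ by $(X\oplus0,Y\oplus c)$ for a suitable scalar $c\geq0$, we may assume equality in \eqref{eq:constraint}. The $m\times m$ matrix
\[
 \Theta=n^{-1/p}\|\Delta_-\|_p\diag(n,-1,\ldots,-1)
\]
then satisfies $\|\Theta_\pm\|_p=\|\Delta_\pm\|_p$. By Lemma~\ref{lem:embezzle}, the $\ell_p$ distance between $\lambda(\Delta_\pm\otimes\Omega_N)$ and $\lambda(\Theta_\pm\otimes\Omega_N)$ stays bounded as $N\to\infty$. After padding the tensor products with enough zeros, we can therefore find a unitary conjugate $\Delta'$ of $\Theta\otimes\Omega_N$ such that
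\[
 R_N=\Delta'-\Delta\otimes\Omega_N\quad\text{satisfies}\quad\|R_N\|_p=O(1).
\]
Since $\Theta$ has zero diagonal in the Fourier basis, there are orthogonal projections $E_1,\ldots,E_m$ with sum $\id$ and $E_k\Delta'E_k=0$. The case already treated thus applies to
\[
 X'=X\otimes\Omega_N+|R_N|,\qquad Y'=X'+\Delta'\geq Y\otimes\Omega_N.
\]
By monotonicity,
\[
 \|Y^{1/2}X^{1/2}\|_p\|\Omega_N\|_p\leq\|(Y')^{1/2}(X')^{1/2}\|_p
 \leq C\|X\|_p\|\Omega_N\|_p+O(1).
\]
As $\|\Omega_N\|_p\to\infty$, this proves (ii).
\end{proof}

We next estimate $\|Y^{1/2}X^{1/2}\|_p$ in terms of the two norms in \eqref{eq:constraint}. The following lemma supplies the endpoint bounds.

\begin{lemma}\label{lem:endpoints}
Let $j\in\{1,2\}$, and let $\Pi$ and $Q=\id-\Pi$ be nonzero orthogonal projections. Suppose that
\[
 X>0,\qquad P=\Pi P\Pi\geq0,\qquad0\leq Y\leq X+P.
\]
Put $D=Q(X-Y)Q$ and
\[
 a=\Tr\Pi X^j,\quad b=\Tr QX^j,\quad
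 \kappa=a^{-1/j}\|P\|_j,\quad\sigma=b^{-1/j}\|D\|_j.
\]
Then $\sigma\leq1$, and for all $u,v\in\mathbb C$,
\[
 \bigl\|Y^{1/2}(u\Pi+vQ)X^{1/2}\bigr\|_j^j
 \leq|u|^ja(1+\kappa)^{j/2}+|v|^jb(1-\sigma^j)^{j/2}.
\]
\end{lemma}

\begin{proof}
We have $0\leq D\leq QXQ$, so $\sigma\leq1$ by \eqref{eq:jensen}. For $j=1$, the left-hand side is at most
\[
 |u|\,\|Y^{1/2}\Pi\|_2\|\Pi X^{1/2}\|_2+|v|\,\|Y^{1/2}Q\|_2\|QX^{1/2}\|_2.
\]
The claim follows from $\Tr\Pi Y\leq a(1+\kappa)$ and $\Tr QY=b(1-\sigma)$.

Let $j=2$. Write $X$ and $Y$ as $2\times2$ block matrices with respect to $\Pi$ and $Q$, so that
\[
 a=\|X_{11}\|_2^2+\|X_{12}\|_2^2,\qquad b=\|X_{22}\|_2^2+\|X_{12}\|_2^2.
\]
The left-hand side is at most
\[
 |u|^2\Tr X_{11}Y_{11}+2|uv|\,\|X_{12}\|_2\|Y_{12}\|_2+|v|^2\Tr X_{22}Y_{22}.
\]
Put $t=(1+\kappa)^{-1/2}$ and $M=t|u|\Pi+|v|Q$. Add to the last expression the nonnegative number $\Tr\bigl(MYM(X+P-Y)\bigr)$. The result is at most $|u|^2I_1+2|uv|I_2+|v|^2I_3$, where
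\begin{align*}
 I_1&=\|Y_{11}\|_2\bigl((1+t^2)\|X_{11}\|_2+t^2\|P\|_2\bigr)-t^2\|Y_{11}\|_2^2,\\
 I_2&=(1+t)\|X_{12}\|_2\|Y_{12}\|_2-t\|Y_{12}\|_2^2,\\
 I_3&=2\Tr X_{22}Y_{22}-\|Y_{22}\|_2^2=\|X_{22}\|_2^2-\|D\|_2^2.
\end{align*}
Let $\eta=(1+t^2)/(2t)$. Completing squares gives
\[
 I_1\leq\bigl(\eta\|X_{11}\|_2+\tfrac t2\|P\|_2\bigr)^2,\qquad
 I_2\leq\frac{(1+t)^2}{4t}\|X_{12}\|_2^2\leq\eta\|X_{12}\|_2^2.
\]
Since $2|uv|\eta\leq|u|^2\eta^2+|v|^2$ and $\|X_{11}\|_2\leq\sqrt a$, the total is at most
\[
 |u|^2\bigl(\eta\sqrt a+\tfrac t2\|P\|_2\bigr)^2+|v|^2\bigl(b-\|D\|_2^2\bigr).
\]
This is the asserted bound, because $\eta+t\kappa/2=\sqrt{1+\kappa}$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $1<p<2$ and $X,Y>0$. Suppose that $\Delta=Y-X$ has $\Delta_+\neq0$ and $\Delta_-\neq0$. Let $\Pi$ be the support projection of $\Delta_+$, let $Q=\id-\Pi$, and put
\[
 a=\Tr\Pi X^p,\quad b=\Tr QX^p,\quad
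 \kappa=a^{-1/p}\|\Delta_+\|_p,\quad s=b^{-1/p}\|\Delta_-\|_p.
\]
Then $s\leq1$ and
\begin{equation}\label{eq:two}
 \|Y^{1/2}X^{1/2}\|_p^p\leq a(1+\kappa)^{p/2}+b(1-s^\gamma)^{p/2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\Delta_-=Q(X-Y)Q\leq QXQ$, \eqref{eq:jensen} gives $s\leq1$. As $X+\Delta_+=Y+\Delta_-$, there is a unitary $W$ with
\[
 W\begin{pmatrix}X^{1/2}\\ \Delta_+^{1/2}\end{pmatrix}
 =\begin{pmatrix}Y^{1/2}\\ \Delta_-^{1/2}\end{pmatrix}.
\]
Put $T=\Delta_+/\kappa$, so that $\Tr T^p=a$, and define
\[
 \begin{pmatrix}F(z)\\H(z)\end{pmatrix}
 =W\begin{pmatrix}X^{pz/2}\\ \sqrt\kappa\,T^{pz/2}\end{pmatrix}.
\]
These functions are entire and bounded on $1/2\leq\Re z\leq1$. They satisfy $F(1/p)=Y^{1/2}$ and $H(1/p)=\Delta_-^{1/2}$. On the line $\Re z=1/j$,
\[
 F(z)^*F(z)+H(z)^*H(z)=X^{p/j}+\kappa T^{p/j}.
\]
Thus Lemma~\ref{lem:endpoints} applies with $X^{p/j}$, $\kappa T^{p/j}$ and $F(z)^*F(z)$ in place of $X$, $P$ and $Y$. Its parameters $a,b,\kappa$ are the present ones, and its fourth parameter is
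\[
 \sigma(z)=b^{-1/j}\|H(z)Q\|_{2j}^2\in[0,1].
\]

We use Lemma~\ref{lem:SH} twice. Put $s_j=\exp\int\log\sigma\,d\mu_j$. Since $\|H(1/p)Q\|_{2p}^2=sb^{1/p}$, the lemma with $k=2$, applied to $H(z)Q$, gives
\begin{equation}\label{eq:s}
 0<s\leq s_1^{\theta_1}s_2^{\theta_2}.
\end{equation}
For $j=1,2$, the function $t\mapsto(1-e^{jt})^{j/2}$ is concave on $(-\infty,0]$. Hence
\begin{equation}\label{eq:average}
 \int(1-\sigma^j)^{j/2}\,d\mu_j\leq(1-s_j^j)^{j/2}.
\end{equation}

Choose numbers $\rho_j>(1-s_j^j)^{1/2}$ and put $\rho=\rho_1^{\theta_1}\rho_2^{\theta_2}$. Let $v(z)=e^{c_0+c_1z}$, where the real numbers $c_0,c_1$ are determined by $v(1/j)=\rho^{p/j}/\rho_j$ for $j=1,2$. Then $v(1/p)=v(1)^{\theta_1}v(1/2)^{\theta_2}=1$. Define
\[
 u(z)=(1+\kappa)^{(pz-1)/2},\qquad
 G(z)=F(z)\bigl(u(z)\Pi+v(z)Q\bigr)X^{pz/2}.
\]
Then $G(1/p)=Y^{1/2}X^{1/2}$. Imaginary powers of $X$ are unitary, so on $\Re z=1/j$ Lemma~\ref{lem:endpoints} yields
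\[
 \|G(z)\|_j^j\leq a(1+\kappa)^{p/2}+b\rho^p\rho_j^{-j}\bigl(1-\sigma(z)^j\bigr)^{j/2}.
\]
By \eqref{eq:average} and the concavity of the logarithm,
\[
 \int\log\|G\|_j\,d\mu_j\leq\frac1j\log\bigl(a(1+\kappa)^{p/2}+b\rho^p\bigr).
\]
Apply Lemma~\ref{lem:SH} to $G$ with $k=1$, and let $\rho_j$ decrease to $(1-s_j^j)^{1/2}$. We obtain
\[
 \|Y^{1/2}X^{1/2}\|_p^p\leq a(1+\kappa)^{p/2}
 +b\bigl[(1-s_1)^{\theta_1}(1-s_2^2)^{\theta_2}\bigr]^{p/2}.
\]

It remains to bound the bracket by $1-s^\gamma$. We may assume $s_1,s_2<1$. Put $t_j=-\log s_j$. By \eqref{eq:s},
\[
 t_1^{\theta_1}t_2^{\theta_2}\leq\theta_1t_1+\theta_2t_2\leq-\log s.
\]
The function $f(t)=1-e^{-t}$ is increasing, and $tf'(t)/f(t)=t/(e^t-1)$ is decreasing. So $\log f$ is concave in $\log t$. Since $2^{\theta_2}=\gamma$,
\[
 f(t_1)^{\theta_1}f(2t_2)^{\theta_2}
 \leq f\bigl(\gamma\,t_1^{\theta_1}t_2^{\theta_2}\bigr)\leq1-s^\gamma.\qedhere
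\]
\end{proof}

\section{Proof of the main theorem}
From now on $1<p<2$. Note that $1+1/r=2/p$. We start with the case $d\leq m$, which gives the lower bound in \eqref{eq:five}.

\begin{lemma}\label{lem:scalar}
For $d\geq2$, the maximum of $\|t\|_1\|t\|_r/\|t\|_p^2$ over nonzero $t\in[0,\infty)^d$ exceeds $1$ and is attained at a vector $(x,1,\ldots,1)$ with $x>1$. In particular, it equals $L_{p,d}^2$.
\end{lemma}

\begin{proof}
The quotient equals $1$ on constant vectors. By H\"older's inequality it exceeds $1$ on nonconstant positive vectors. So a maximizer $t$ is not constant. At $t$, the $i$th partial derivative of the logarithm of the quotient is $\psi(t_i)$, where
\[
 \psi(u)=\frac1{\|t\|_1}+\frac{u^{r-1}}{\|t\|_r^r}-\frac{2u^{p-1}}{\|t\|_p^p}.
\]
Since $\psi(0)>0$, every $t_i$ is positive and is a zero of $\psi$. As $r>p$, the function $\psi$ is strictly convex in $u^{p-1}$. Hence the $t_i$ take exactly two values, and $\psi'>0$ at the larger one. If two coordinates $t_i,t_k$ had the larger value, the second derivative in the direction $e_i-e_k$ would be $2\psi'(t_i)>0$. This is impossible at a maximum.
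\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(i)]
Let $S=\sum_k|A_k|$. By \eqref{eq:rows}, H\"older's inequality and Lemma~\ref{lem:scalar},
\[
 \Bigl\|\sum_kA_k\Bigr\|_p\leq\|\Psi\|_2\|\Phi\|_{2r}
 =\sqrt{\|S\|_1\|S\|_r}\leq L_{p,d}\|S\|_p.
\]
For sharpness, take $X=\diag(x,1,\ldots,1)$ with $x$ as in Lemma~\ref{lem:scalar}, and $Y=(\Tr X/\Tr X^r)X^r$. These matrices have the same diagonal in the Fourier basis of $\mathbb C^d$. So \eqref{eq:realize} gives $d$ matrices whose moduli sum to $X$ and whose sum has norm
\[
 \|Y^{1/2}X^{1/2}\|_p=\sqrt{\|X\|_1\|X\|_r}=L_{p,d}\|X\|_p.
\]
Take the other $m-d$ summands to be zero.
\end{proof}

For $d=2$, these extremizers belong to the rank-one family used for the counterexamples in \cite{Qiu,ZLR}.

For $t\geq1$ we have $1-s^t\leq t(1-s)$. Also $(x+ns)+n(1-s)=x+n$. H\"older's inequality therefore gives
\begin{equation}\label{eq:holder}
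 h_t(x,s)^{1/p}\leq\frac{(x+n)^{1/2}(x^r+nt^r)^{1/(2r)}}{(x^p+n)^{1/p}}.
\end{equation}
Equality holds when $t=1$, $x\geq1$ and $1-s=(x+n)/(x^r+n)$. With Lemma~\ref{lem:scalar}, this shows that $\max h_1=L_{p,m}^p>1$.

\begin{lemma}\label{lem:maximizer}
The function $h_\gamma$ attains its maximum at a point $(x,s)$ with $0<s<1$ and $x^p\geq n$.
\end{lemma}

\begin{proof}
Put $K=\sup h_\gamma\geq\max h_1>1$. We have $h_\gamma\leq1$ when $xs=0$, and $h_\gamma\to1$ uniformly in $s$ as $x\to\infty$. For $x>0$, $\partial_sh_\gamma\to-\infty$ as $s\uparrow1$. So the supremum is attained at an interior point $(x,s)$.

Put $w=1+ns/x$ and $y=1-s^\gamma$. At the maximizer, the function $x^pw^{p/2}+ny^{p/2}-K(x^p+n)$ of $(x,s)$ vanishes together with its gradient. Its $x$-derivative and its value give
\begin{equation}\label{eq:critical}
 2K=w^{p/2}+w^{p/2-1},\qquad x^p(K-w^{p/2-1})=n(K-y^{p/2}).
\end{equation}
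Its $s$-derivative, multiplied by $s=x(w-1)/n$, gives
\[
 x^p(w^{p/2}-w^{p/2-1})=n\gamma(1-y)y^{p/2-1}.
\]
By \eqref{eq:critical}, the left side equals $2n(K-y^{p/2})$. Hence
\[
 2K=g(y),\qquad\text{where}\quad g(t)=(2-\gamma)t^{p/2}+\gamma t^{p/2-1}.
\]

Since $\gamma<2$, the function $g$ is convex in $\log t$. Moreover, $\gamma=2^{\theta_2}\leq1+\theta_2\leq1/(1-\theta_2)=r$. So for $y_0=w^{-1/r}$,
\[
 g(y_0)=w^{p/2-1}\bigl(2+\gamma(w^{1/r}-1)\bigr)\leq w^{p/2-1}(1+w)=2K.
\]
As $g(1)=2<2K$, we have $g<2K$ on $(y_0,1]$. Thus $y^{p/2}\leq y_0^{p/2}=w^{p/2-1}<K$, and \eqref{eq:critical} gives $x^p\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $U=U_{p,m}$ and $L=L_{p,m}$, so that $U\geq L>1$.

\smallskip\noindent\emph{The inequality \eqref{eq:main}.}
We verify Proposition~\ref{prop:equivalence}(ii) with $C=U$. Let $X,Y$ satisfy \eqref{eq:constraint}. If $Y\leq X$, the claim follows from monotonicity. Otherwise both parts of $\Delta=Y-X$ are nonzero. Adding $\varepsilon\id$ to both matrices does not change $\Delta$, so by continuity we may assume $X,Y>0$.

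In the notation of Theorem~\ref{thm:two}, put $x=(na/b)^{1/p}$. Then \eqref{eq:constraint} reads $\kappa\leq ns/x$. Since $\|X\|_p^p=a+b$, \eqref{eq:two} gives
\[
 \|Y^{1/2}X^{1/2}\|_p^p\leq h_\gamma(x,s)\|X\|_p^p\leq U^p\|X\|_p^p.
\]
This proves \eqref{eq:main}. With Theorem~\ref{thm:dimension}(i), we get $L\leq\widehat C_{p,m}\leq U$.

\smallskip\noindent\emph{The estimate \eqref{eq:additive}.}
Now let $(x,s)$ be the maximizer in Lemma~\ref{lem:maximizer}. Then $x\geq1$ and $n/(x^p+n)\leq1/2$. Since $2r/p=r+1$ and $\gamma^r=2^{r-1}$, \eqref{eq:holder} yields
\[
 U^{2r}\leq\ell(x)^{2r}+(\gamma^r-1)\frac n{x^p+n}\Bigl(\frac{x+n}{x^p+n}\Bigr)^r
 \leq L^{2r}+\frac{2^{r-1}-1}2.
\]

\smallskip\noindent\emph{The estimate $U\leq1.05L$.}
Keep the same $(x,s)$ and put $\phi(t)=(1-s^t)^{p/2}$. Write $y=1-s^t$. The inequality $-\log(1-y)\leq y/\sqrt{1-y}$ gives
\[
 t\phi'(t)\leq\frac p2\,y^{p/2}(1-y)^{1/2}\leq\frac p2M_p,\qquad
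 M_p=\Bigl(\frac{p^p}{(p+1)^{p+1}}\Bigr)^{1/2}.
\]
The logarithmic derivatives of $M_p$ and $1/q$ with respect to $p$ are $-\frac12\log(1+1/p)$ and $1/(p(p-1))$. So on $(1,2)$, $M_p$ decreases and $M_p/q$ increases. Also $M_{3/2}<0.432$.

If $p\leq3/2$, we use $h_1(x,s)\leq L^p$ to get
\[
 U^p-L^p\leq\frac{\phi(\gamma)-\phi(1)}2\leq\frac p4\cdot\frac{M_p\log4}q
 \leq\frac p4\cdot\frac{0.432\log4}3<0.05p.
\]
If $p\geq3/2$, we use $h_1(x/s,1)\leq L^p$, that is, $(x(x+ns))^{p/2}\leq L^p(x^p+ns^p)$. As $L\geq1$, this gives
\[
 U^p-L^p\leq\frac n{x^p+n}\bigl(\phi(\gamma)-(1-s^p)\bigr).
\]
Here $\phi(p)-(1-s^p)\leq\max_{0\leq y\leq1}(y^{3/4}-y)=27/256$. On $[3/2,2]$, $\log(\gamma/p)$ decreases from a value below $0.06$ to $0$. Hence
\[
 U^p-L^p\leq\frac{27}{512}+\frac p4\cdot0.432\cdot0.06<0.05p.
\]
In both cases $U^p\leq(1+0.05p)L^p\leq(1.05L)^p$.

\smallskip\noindent\emph{The limit $m\to\infty$.}
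Put $\varepsilon=n^{-1/q}$. For $y\geq0$,
\begin{equation}\label{eq:rescaled}
 \varepsilon\,\ell(n^{1/p}y)^2
 =\frac{(1+\varepsilon y)(y^r+\varepsilon^r)^{1/r}}{(1+y^p)^{2/p}}.
\end{equation}
Taking $y=1$ shows that $\varepsilon L^2\geq4^{-1/p}(1+\varepsilon)\geq1/4$. By \eqref{eq:additive}, we have both $U^2\leq\gamma L^2$ and $U^2\leq L^2+2$. Therefore
\[
 1\leq(U/L)^2\leq\min\bigl\{4^{1/q},\,1+8n^{-1/q}\bigr\}.
\]
Use the first bound when $q\geq\sqrt{\log n}$ and the second otherwise. It follows that $U/L\to1$ uniformly in $p$.

Finally, fix $p$. As $\varepsilon\to0$, \eqref{eq:rescaled} converges uniformly on $[0,\infty)$ to $f(y)=y(1+y^p)^{-2/p}$. This function vanishes at infinity and has its unique maximum $4^{-1/p}$ at $y=1$. So the maximizers of \eqref{eq:rescaled} tend to $1$. Near $y=1$, the right side of \eqref{eq:rescaled} equals $(1+\varepsilon y)f(y)+O(\varepsilon^r)$. Since $r>1$, we obtain
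\[
 L^2=4^{-1/p}(n^{1/q}+1)+o(1).
\]
By \eqref{eq:additive}, $U^2-L^2=O(L^{2-2r})=o(1)$. As $m^{1/q}-n^{1/q}\to0$, \eqref{eq:asymptotic} follows.
\end{proof}

The optimal constant in each inequality below equals $\widehat C_{p,m}$. For the first this is \cite[Proposition~3.1]{Qiu}. For the second, taken over all $f$, it is \cite[Theorem~1.1]{Li}. So Theorem~\ref{thm:main} carries over.

\begin{corollary}
Let $1<p<2$. For all $R,X_1,\ldots,X_m\geq0$,
\[
 \sum_{k=1}^m\|RX_k\|_1\leq U_{p,m}\|R\|_q\Bigl\|\sum_{k=1}^mX_k\Bigr\|_p.
\]
For every concave $f\colon[0,\infty)\to[0,\infty)$ and all $A_1,\ldots,A_m$,
\[
 \bigl\|f(|A_1+\cdots+A_m|)\bigr\|_p\leq U_{p,m}\Bigl\|\sum_{k=1}^mf(|A_k|)\Bigr\|_p.
\]
In both cases $U_{p,m}$ is at most $1.05$ times the optimal constant.
\end{corollary}

\section{Nonexistence of extremizers for \texorpdfstring{$1<p<2$}{1 < p < 2}}
For $p\geq2$, the constant $\widehat C_{p,m}$ is attained in dimension $m$ \cite{Qiu}. We now show that for $1<p<2$ no finite dimension suffices.

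\begin{proof}[Proof of Theorem~\ref{thm:dimension}(ii)]
Put $C=\widehat C_{p,m}\geq L_{p,m}>1$, and suppose that $\widehat C_{p,m}(d)=C$. By compactness, there are $A_1,\ldots,A_m$ such that, with $Z=\sum_kA_k$, $X_k=|A_k|$ and $S=\sum_kX_k$,
\[
 \|Z\|_p=C,\qquad\|S\|_p=1.
\]
Padding with zeros shows that \eqref{eq:problem} holds with this $C$ for rectangular matrices too.

We claim that every $A_k$ vanishes on $\ker Z$. Suppose that $A_1$, say, does not. Replace the summands by
\[
 \begin{pmatrix}(\cos\varepsilon)A_1\\(\sin\varepsilon)A_1\end{pmatrix},\quad
 \begin{pmatrix}A_2\\0\end{pmatrix},\quad\ldots,\quad
 \begin{pmatrix}A_m\\0\end{pmatrix}.
\]
The moduli are unchanged, and the new sum $Z_\varepsilon$ satisfies
\[
 \|Z_\varepsilon\|_p^p=\Tr(Z^*Z+\varepsilon^2A_1^*A_1)^{p/2}+O(\varepsilon^2).
\]
For $0<\varepsilon<1$, the matrix in parentheses dominates both $Z^*Z$ and $\varepsilon^2(Z^*Z+A_1^*A_1)$. The latter has rank greater than $\rank Z$. Comparing eigenvalues, we get $\|Z_\varepsilon\|_p^p\geq C^p+c\varepsilon^p-O(\varepsilon^2)$ for some $c>0$. Since $p<2$, this exceeds $C^p$ for small $\varepsilon$, which proves the claim.

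Thus all $X_k$ are supported on $\mathcal K=(\ker Z)^\perp$. The operator $R=(|Z|/C)^{p-1}$ is invertible on $\mathcal K$, and $\|R\|_q=1$. The polar decompositions of $Z$ and the $A_k$ give
\[
 C=\Tr R|Z|\leq\sum_k\|X_kR\|_1.
\]
Choose unitaries $V_k$ on $\mathcal K$ with $\Tr RV_kX_k=\|X_kR\|_1$. Pass to $\mathcal K\oplus\mathbb Ce$, where $e$ is a new unit vector, and set $Re=X_ke=0$ and $V_ke=e$. If $X_1$ is singular on $\mathcal K$, choose a unit vector $\xi\in\mathcal K\cap\ker X_1$ and replace $V_1$ by $V_1J$. Here $J$ interchanges $e$ and $\xi$ and fixes their orthogonal complement, so $V_1X_1$ is unchanged.

For all $X_1',\ldots,X_m'\geq0$ on the enlarged space,
\[
 \Re\sum_k\Tr RV_kX_k'\leq\Bigl\|\sum_kV_kX_k'\Bigr\|_p\leq C\Bigl\|\sum_kX_k'\Bigr\|_p,
\]
and equality holds throughout at $X_k'=X_k$. Differentiate the two outer terms at $t=0$, first along $X_1'=X_1+tT$ with $T\geq0$ and $t\geq0$, and then along $X_1'=(1+t)X_1$ with $|t|<1$. We find that
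\[
 B:=CS^{p-1}-\tfrac12(RV_1+V_1^*R)\geq0,\qquad\Tr BX_1=0.
\]
Since $Re=Se=0$, we have $\langle e,Be\rangle=0$. Hence $Be=0$, that is, $RV_1e=0$.

If $X_1$ is singular on $\mathcal K$, then $V_1e$ is a unit vector of $\mathcal K$. This contradicts the invertibility of $R$ on $\mathcal K$. If $X_1$ is invertible on $\mathcal K$, then $\Tr BX_1=0$ and $Be=0$ force $B=0$. In that case $C=\|CS^{p-1}\|_q\leq\|R\|_q=1$, again a contradiction.
\end{proof}

So the sequence $d\mapsto\widehat C_{p,m}(d)$ increases strictly infinitely often, although by \eqref{eq:five} its total increase after $d=m$ is at most five percent. The following remains open.

\begin{question}
For fixed $m\geq2$ and $1<p<2$, what is the exact position of $\widehat C_{p,m}$ in $(L_{p,m},U_{p,m}]$? Is it attained by Schatten class operators on an infinite-dimensional space?
\end{question}

\end{document}
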